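\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\oW}{\overline W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Motion of Elastic Islands]{Well-Posedness of the Motion of Elastic Islands with and without Curvature Regularization}
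\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional sharp interface model for the solid-state dewetting of an epitaxially strained island with moving contact points. Dal Maso, Fonseca, and Leoni obtained short-time existence for graphs in the presence of a curvature regularization. Here existence, uniqueness, and continuous dependence are proved for general profiles and all contact angles in $(0,\pi)$, with or without regularization, and the regularized solutions are shown to converge as the regularization vanishes. A solution that does not degenerate is global and tends to an equilibrium. This is the case near a circular cap when mismatch and regularization are small. On the other hand, the regularized flow can pinch off in finite time.
\end{abstract}

\keywords{Surface diffusion, moving contact points, elastic thin films, corner singularities}
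\subjclass[2020]{35K25, 35B40, 35B65, 53E40, 74K35}
\maketitle

\section{Introduction}

When a thin film is heated on a substrate that it does not wet, it retracts and breaks into islands while it is still solid (see \cite{Th}). Matter travels along the free surface, and the points where this surface meets the substrate slide. If the lattices of the two materials do not match, the film is also strained. The elastic energy density then enters the chemical potential, and it may be unbounded precisely at the moving contact points.

We consider the two-dimensional sharp interface model of \cite{WJBS,JWZSB}, coupled with elasticity as in the work of Dal Maso, Fonseca, and Leoni \cite{DFL}. The profile of the island is an arc $\Gamma$ in the upper half-plane, not necessarily a graph, joining the contact points $(\alpha,0)$ and $(\beta,0)$. Together with the base $[\alpha,\beta]\times\{0\}$ it encloses a region $\Omega$. The displacement $u$ is in elastic equilibrium in $\Omega$ and equals $(e_0x,0)$ on the base, where $e_0$ is the mismatch. The energy is
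\begin{equation}\label{energy}
\cF_\nu(\Gamma):=\int_\Omega W(Eu)\,dxdy+\gamma\operatorname{length}(\Gamma)-\gamma_0(\beta-\alpha)+\frac\nu2\int_\Gamma\kappa^2ds\,,
\end{equation}
where $W$ is the linearized elastic energy density, $Eu$ is the symmetric gradient, $\kappa$ is the curvature, and $s$ is the arclength. The inequality $\gamma>\gamma_0$ defines the dewetting regime, and $\nu\ge0$ weighs the curvature regularization.

Let $\oW$ be the value of $W(Eu)$ on $\Gamma$. The chemical potential is
\begin{equation}\label{zeta}
\zeta:=-\gamma\kappa+\nu\Big(\partial_{ss}\kappa+\frac{\kappa^3}2\Big)+\oW\,,
\end{equation}
and the normal velocity $V$ of the profile obeys
\begin{equation}\label{flow}
V=\partial_{ss}\zeta\ \text{ on }\Gamma\,,\qquad \partial_s\zeta=0\ \text{ and }\ \nu\kappa=0\ \text{ at the contact points.}
\end{equation}
If $\theta$ is the oriented angle between the $x$-axis and the tangent, the contact points move according to the generalized Young's law
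\begin{equation}\label{young}
\sigma_0\dot\alpha=Y_\alpha\,,\quad\sigma_0\dot\beta=-Y_\beta\,,\qquad Y:=\gamma\cos\theta-\gamma_0+\nu\,\partial_s\kappa\sin\theta\,,
\end{equation}
where $\sigma_0>0$ and the subscripts denote evaluation at the endpoints.

For $\nu>0$, a weak solution is constructed in \cite{DFL} for a short time, by minimizing movements, when the initial profile is the graph of an $H^2$ function with nonzero slopes at the endpoints. In particular the contact angles are acute. Uniqueness is left open there, and the estimates depend on $\nu$.

Our main result, stated in full in Theorem \ref{main}, is that \eqref{flow}--\eqref{young} is well posed for every $\nu\ge0$ and all contact angles in $(0,\pi)$. The initial curvature is only required to be in $L^2$ if $\nu>0$, and in some $L^p$, $p>1$, if $\nu=0$. No compatibility condition is imposed. In addition, we prove the following.
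\begin{itemize}
\item As $\nu\to0$ the solutions converge to the solution with $\nu=0$, on every compact subinterval of its interval of existence.
\item Either the island degenerates, or the solution is global and converges to an equilibrium. For $\nu>0$ degeneration means that a contact angle approaches $0$ or $\pi$, or that the profile approaches itself or the substrate. For $\nu=0$ it also includes blow-up of the curvature; we do not know whether this case can be excluded.
\item The second alternative holds near a circular cap, if $\nu$ and $e_0$ are small.
\item The solution of \cite{DFL} coincides with ours. For every $\nu>0$ there are smooth graphs that pinch off in finite time, so that global existence is false in general.
\end{itemize}

The proofs rest on the fact that, for every angle less than $\pi$, the strain blows up at a corner more slowly than the inverse square root of the distance. We deduce that the second variation of the elastic energy is of lower order with respect to that of the length. Thus, in area-preserving coordinates, the energy is convex up to lower order terms, uniformly in $\nu$. We combine this with a differential inequality for the dissipation. The chemical potential is never differentiated term by term, which matters because for $\nu=0$ the curvature is as singular as $\oW$.

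For the static problem we refer to \cite{FFLM07,DP} and to the bibliography of \cite{DFL}. The bound on the corner exponent is known for isotropic materials (see \cite{Ni}). We include a short proof, valid for all elasticity tensors, which uses translations in the spirit of \cite{Sa} and of the trace estimate in \cite[Section 3]{DFL}.

In the absence of contact points, the regularized evolution was studied in \cite{FFLM12,FFLM15}, and the case $\nu=0$ in \cite{FJM18,FJM20,Ku}. The idea of differentiating $\int|\partial_s\zeta|^2ds$ in time is taken from Fusco, Julin, and Morini \cite{FJM18}. They also ask, for periodic films, whether the regularized flows converge as $\nu\to0$; we answer the corresponding question for islands with isotropic surface energy. Similar limits for curvature flow are treated in \cite{BMN,BLNS}.

Without elasticity, surface diffusion of curves with a fixed contact angle is considered in \cite{AB1,AB2,GIK}, and pinching for higher order flows in \cite{GI,Bl,Wh}. Our proof of convergence to equilibrium follows the method of Simon \cite{Si}. We are not aware of earlier results on uniqueness, on global existence, or on the case $\nu=0$ for a strained island with moving contact points.

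\section{Preliminaries}

The parameters $\gamma>0$, $\gamma_0<\gamma$, $\sigma_0>0$, $A_0>0$, and $e_0\in\R$ are given, and $\nu\ge0$. We take $W(A):=\frac12\CC A\cdot A$, where $\CC$ is a constant symmetric tensor that vanishes on skew-symmetric matrices and is positive definite on symmetric ones. This includes the Lam\'e tensor of \cite{DFL}. We set $w_0(x,y):=(e_0x,0)$, denote by $\mathbf e_1,\mathbf e_2$ the canonical basis, and write $\|\cdot\|_p$ for the $L^p$ norm. The positive constants $c$ and $C$ may vary from line to line, and are uniform for $e_0$ in bounded sets.

An \emph{island} is a simple regular $C^1$ arc $\Gamma$ from $(\alpha,0)$ to $(\beta,0)$, with $\alpha<\beta$, which is transversal to the $x$-axis at the endpoints and otherwise lies in $\{y>0\}$. Let $X:[0,L]\to\R^2$ be its arclength parametrization, $\tau=(\cos\theta,\sin\theta)$ the tangent, $n=(-\sin\theta,\cos\theta)$ the outer normal, and $\kappa=\partial_s\theta$. Norms and convergence of islands refer to the constant speed parametrization on $[0,1]$. We measure nondegeneracy by the positive number
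\[
\dd(\Gamma):=\min\Big\{\inf_{s\ne s'}\frac{|X(s)-X(s')|}{|s-s'|}\,,\ \inf_{0<s<L}\frac{X(s)\cdot\mathbf e_2}{\min\{s,L-s\}}\Big\}.
\]
By the Ascoli--Arzel\`a theorem, if $p>1$ and $K>0$, then
\begin{equation}\label{compact}
\{\Gamma:\ |\Omega|=A_0,\ 1/\dd(\Gamma)+L+\|\kappa\|_p\le K\}\ \text{ is compact in $C^1$, up to translations.}
\end{equation}
Translations are always horizontal; they leave the problem invariant.

Let $H^1_b(\Omega)$ be the space of maps in $H^1(\Omega;\R^2)$ that vanish on the base. The displacement $u$ is the minimizer of $\int_\Omega W(Eu)$ in $w_0+H^1_b(\Omega)$, and $\cE$ is the minimum value. We write $\cF_\nu=\cS+\nu\cB+\cE$, where $\cS:=\gamma L-\gamma_0(\beta-\alpha)$ and $\cB:=\frac12\int_\Gamma\kappa^2ds$. Note that
\begin{equation}\label{coercive}
\cF_\nu\ge\min\{\gamma,\gamma-\gamma_0\}L+\nu\cB\,,\qquad 0\le\cE\le W(Ew_0)|\Omega|\,.
\end{equation}
An island is \emph{admissible} if $|\Omega|=A_0$ and $\kappa\in L^2$ when $\nu>0$, or $\kappa\in L^p$ for some $p>1$ when $\nu=0$. For such islands $\oW$ is integrable, by Theorem \ref{corner} below.

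\begin{definition}\label{solution}
Let $q:=2$ if $\nu>0$ and $q:=8/3$ if $\nu=0$. A family of admissible islands $\Gamma(t)$, $0\le t\le T$, is a \emph{solution} if the following hold.
\begin{itemize}
\item[(i)] The map $t\mapsto\Gamma(t)$ is continuous in $C^1$. If $\nu>0$, then $\|\kappa\|_2$ is bounded. If $\nu=0$, there is $p>1$ such that $\Gamma(t)$ is bounded in $C^{1,1-1/p}$ and $\|\kappa\|_p$ is locally bounded on $(0,T]$.
\item[(ii)] For a.e.\ $t$ we have $\zeta\in H^1(\Gamma(t))$ and, if $\nu>0$, the curvature belongs to $W^{2,1}(\Gamma(t))$ and vanishes at the endpoints. Moreover, $\int_0^T\|\partial_s\zeta\|_2^q\,dt<\infty$, $\alpha,\beta\in H^1(0,T)$, and \eqref{young} holds for a.e.\ $t$.
\item[(iii)] For every $f\in C^\infty(\R^2)$ the function $t\mapsto\int_{\Omega(t)}f$ is absolutely continuous, with derivative $-\int_{\Gamma(t)}\partial_s\zeta\,\partial_sf\,ds$.
\end{itemize}
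A solution on $[0,T)$ is a solution on each $[0,T']$, $T'<T$. An \emph{equilibrium} is an island for which the constant family is a solution.
\end{definition}

Condition (iii) is the weak form of $V=\partial_{ss}\zeta$ with zero flux at the endpoints. The \emph{dissipation} and the \emph{energy identity} are
\begin{equation}\label{identity}
\cD:=\int_\Gamma|\partial_s\zeta|^2ds+\sigma_0(\dot\alpha^2+\dot\beta^2)\,,\qquad \cF_\nu(\Gamma(t))+\int_0^t\cD\,dt'=\cF_\nu(\Gamma(0))\,.
\end{equation}

We will work in the following coordinates.

\begin{lemma}\label{chart}
Let $\Gamma$ be an island, or a $C^1$ arc with the same properties except that it may touch the axis between its endpoints. There is a smooth embedding $\Phi:[0,1]\times[-r_0,r_0]\to\R^2$, analytic in the second variable uniformly in the first, such that
\[
\det(\partial_\xi\Phi,\partial_r\Phi)=1\,,\quad\Phi(0,r)=(\alpha_*-r,0)\,,\quad\Phi(1,r)=(\beta_*+r,0)\,,
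\]
and $\Gamma=\Gamma_\rho:=\{\Phi(\xi,\rho(\xi)):0\le\xi\le1\}$ for some $\rho\in C^1([0,1])$ with $|\rho|<r_0$. If $\Gamma$ is smooth, we can take $\rho=0$.
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by $X$ on $[0,1]$. A partition of unity gives a smooth field $N$ with $\det(X',N)>0$, equal to $-\mathbf e_1$ near $0$ and to $\mathbf e_1$ near $1$. Let $X_*$ be smooth, close to $X$ in $C^1$, and with the same endpoints. Then $X_*(\xi)+r'N(\xi)$ is an embedding of a rectangle whose size does not depend on $X_*$, and $\Gamma$ is a graph in these coordinates. The Jacobian is $d_0(\xi)+d_1(\xi)r'$, with $d_1=0$ near the endpoints. Reparametrize so that $d_0(0)=d_0(1)=1$, and take $r:=d_0r'+d_1(r')^2/2$ as the second coordinate.
\end{proof}

We call $\Phi$ a \emph{chart}, and denote by $\cU$ the open set of those $\rho\in C^1([0,1])$, $|\rho|<r_0$, for which $\Gamma_\rho$ is an island. Every island close to $\Gamma_\rho$ in $C^1$ is of this form, and its regularity can be read on $\rho$. Primes denote derivatives in $\xi$. If $J:=|\partial_\xi\Phi+\rho'\partial_r\Phi|$, regarded as a function of $(\xi,\rho,\rho')$, then
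\begin{equation}\label{geometry}
ds=J\,d\xi\,,\quad n\cdot\partial_r\Phi=J^{-1},\quad\partial^2_{\rho'}J=J^{-3},\quad\kappa=J^{-3}\rho''+b_0(\xi,\rho,\rho')\,,
\end{equation}
with $b_0$ smooth, and analytic in $(\rho,\rho')$. Moreover $\alpha=\alpha_*-\rho(0)$, $\beta=\beta_*+\rho(1)$, and
\begin{equation}\label{area}
\int_{\Omega_{\rho_1}}f-\int_{\Omega_{\rho_0}}f=\int_0^1\!\int_{\rho_0(\xi)}^{\rho_1(\xi)}f\circ\Phi\,dr\,d\xi\,.
\end{equation}
Hence the islands of area $A_0$ are those for which
\[
\rho=m+U',\qquad U(0)=U(1)=0\,,
\]
where the constant $m$ depends only on the chart. The letters $\rho$ and $U$ will always be related in this way. Given $\rho_*\in\cU$, we set
\[
\cN:=\{\rho:\|\rho-\rho_*\|_{C^1}\le2\eps_*\}\,,
\]
where $\eps_*>0$ is so small that $\cN\subset\cU$, that $\dd$ is bounded away from zero on $\cN$, and that Theorem \ref{corner} holds. Constants may depend on the chart and on $\cN$.

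\section{Regularity at Corners}

Let $d$ be the distance from the set of the two contact points. For $0<a<1$ and $1/2<\lambda<1$ define
\[
\|G\|_*:=\sup_{P\in\Omega}d(P)^{1-\lambda}\Big(|G(P)|+d(P)^a[G]_{C^{0,a}(\Omega\cap B_{d(P)/2}(P))}\Big).
\]
Fix a smooth function $\chi$ on $[-1,0]$ that vanishes near $-1$, with $\chi(0)=1$. Given $\rho\in\cU$, a small $\eta>0$, and $\psi\in C^1([0,1])$, we put
\begin{equation}\label{Tpsi}
T_\psi(\Phi(\xi,r)):=\Phi\Big(\xi,\,r+\chi\Big(\frac{r-\rho(\xi)}\eta\Big)\psi(\xi)\Big)
\end{equation}
in the collar $\{\rho(\xi)-\eta\le r\le\rho(\xi)\}$, and we let $T_\psi$ be the identity in the rest of $\Omega_\rho$. For $\psi$ small in $C^1$, this is a diffeomorphism of $\Omega_\rho$ onto $\Omega_{\rho+\psi}$ that maps the base onto the base, and $\nabla T_\psi$ is close to the identity.

\begin{theorem}\label{corner}
For every $\rho_*\in\cU$ there are $\lambda\in(1/2,1)$ and $\eps_*>0$ with the following property. Let $0<a<1$, let $\rho\in\cN$ with $\|\rho\|_{C^{1,a}}\le K$, and let $z\in H^1_b(\Omega_\rho)$ satisfy
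\[
\int_{\Omega_\rho}\CC Ez\cdot E\varphi=\int_{\Omega_\rho}G\cdot\nabla\varphi\quad\text{for all }\varphi\in H^1_b(\Omega_\rho)\,.
\]
Then $\|\nabla z\|_*\le C\|G\|_*$, with $C=C(a,K)$. In particular,
\begin{equation}\label{Wp}
|\nabla u|\le Cd^{\lambda-1},\qquad\text{and}\qquad\|\oW\|_p\le C\quad\text{if }\ 2p(1-\lambda)<1\,.
\end{equation}
\end{theorem}

We first treat the exact sector. Given $0<\omega<\pi$, let $\Sigma_R$ be the part of $B_R(0)$ in which the polar angle lies in $(0,\omega)$. Let $Z_R$ be the space of maps $z\in H^1(\Sigma_R)$ that vanish on the horizontal side and satisfy $\int\CC Ez\cdot E\varphi=0$ for all $\varphi\in H^1(\Sigma_R)$ vanishing on that side and on the circular arc.

\begin{lemma}\label{sector}
There are $\lambda_1>1/2$ and $C>0$, depending on $\omega$ and $\CC$, such that
\[
\int_{\Sigma_r}|\nabla z|^2\le C\Big(\frac rR\Big)^{2\lambda_1}\int_{\Sigma_R}|\nabla z|^2\quad\text{for all }z\in Z_R\text{ and }0<r<R\,.
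\]
\end{lemma}

\begin{proof}
We may take $R=1$. Elements of $Z_1$ are analytic in $\Sigma_1$ and smooth up to the open horizontal side.

\textbf{Step 1:} We claim that $\int_0^{1/2}|\partial_yz(x,0)|^2dx<\infty$. Let $\Pi$ be the half-plane that contains $\Sigma_1$ and has the other side of $\Sigma_1$ in its boundary. Since $\omega<\pi$, we have $\Sigma_1=\Pi\cap B_1\cap\{y>0\}$. Extend $z$ by zero to $\Pi\cap B_1$. Let $e:=-(\cos\omega,\sin\omega)$, let $\phi\in C_c^\infty(B_1)$ be nonnegative and equal to $1$ on $B_{1/2}$, and set $z_t(P):=z(P+t\phi(P)e)$ for small $t>0$.

The vector $e$ is tangent to $\partial\Pi$ and points downward. Hence $z_t$ is well defined and $z_t-z$ is an admissible test function. By the equation and a change of variables,
\[
\int_{\Sigma_1}W(Ez_t-Ez)=\int_{\Sigma_1}W(Ez_t)-\int_{\Sigma_1}W(Ez)\le Ct\int_{\Sigma_1}|\nabla z|^2.
\]
Since $z_t=0$ in $\Sigma_{1/2}\cap\{y<t\sin\omega\}$, dividing by $t$ and using Fatou's lemma we find that $\int_0^{1/2}W(Ez(x,0))\,dx<\infty$. On the horizontal side $\nabla z=\partial_yz\otimes\mathbf e_2$, so that $|\partial_yz|^2\le2|Ez|^2$. This proves the claim.

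\textbf{Step 2:} Complexify $Z_1$, with norm $\|\nabla z\|_2$, and define $(\Lambda z)(P):=z(P/2)$. Testing the equation with $z$ times the square of a cut-off function and using Korn's inequality, we get $\|\nabla z\|_{L^2(\Sigma_{1/2})}\le C\|z\|_{L^2(\Sigma_1)}$. Thus $\Lambda$ is a compact operator on $Z_1$.

Suppose that $\Lambda z=\mu z$ with $2|\mu|^2\ge1$. The numbers $b_k:=\int_{2^{-k-1}}^{2^{-k}}|\partial_yz(x,0)|^2dx$, $k\geq 1$, satisfy $b_{k+1}=2|\mu|^2b_k$, and they are summable by Step 1. Hence they vanish. Then the extension of $z$ by zero across $(0,1/2)\times\{0\}$ solves the system, and $z=0$ by analyticity.

Therefore the spectral radius of $\Lambda$ is less than $2^{-1/2}$, and $\|\Lambda^k\|\le C2^{-k\lambda_1}$ for some $\lambda_1>1/2$. The conclusion follows, because $\|\nabla\Lambda^kz\|_2$ is the $L^2$ norm of $\nabla z$ in $\Sigma_{2^{-k}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
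Assume that $\|G\|_*=1$. Fix $\lambda\in(1/2,1)$ smaller than the exponents $\lambda_1$ of the two contact angles of $\Gamma_{\rho_*}$. Using the maps \eqref{Tpsi}, we see that Korn's inequality holds in $H^1_b(\Omega_\rho)$ uniformly for $\rho\in\cN$, if $\eps_*$ is small. Hence $\|\nabla z\|_2\le C$.

Place the origin at the left contact point, and let $\omega$ be the corresponding angle of $\Gamma_{\rho_*}$. Given $\eps>0$, we can choose $R_0$ and $\eps_*$ so that, near the origin and for $0\le y\le R_0$, every $\Gamma_\rho$ with $\rho\in\cN$ is a graph $x=g(y)$ with $|g'-\cot\omega|\le\eps$. The map $(x,y)\mapsto(x-g(y)+y\cot\omega,y)$ sends $\Omega_\rho$ locally onto the sector. In the new variables $z$ solves the same problem, with a right-hand side bounded by $C\eps|\nabla z|+Cd^{\lambda-1}$.

Let $I(r):=\int_{\Sigma_r}|\nabla z|^2$. Comparing $z$ with the element of $Z_R$ that has the same values on the circular arc, we obtain from Korn's inequality and Lemma \ref{sector} that
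\[
I(r)\le C\big((r/R)^{2\lambda_1}+\eps^2\big)I(R)+CR^{2\lambda}\quad\text{for }r<R\le cR_0\,.
\]
If $\eps$ is small, depending only on $\omega$, $\CC$, and $\lambda$, the standard iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} gives $I(r)\le Cr^{2\lambda}$. The same holds at the other corner.

For a suitable $c>0$, each ball $B_{cd(P)}(P)$ meets at most one of the profile and the base. Rescale it to unit size. The Schauder estimates for the Dirichlet and the traction problem in $C^{1,a}$ domains (see \cite[Theorem 9.3]{ADN}) bound the $C^{0,a}$ norm of $\nabla z$ in the half ball by the $L^2$ norm of $\nabla z$ and the $C^{0,a}$ norm of $G$ in the ball. This gives $\|\nabla z\|_*\le C$. To obtain \eqref{Wp}, take $z=u-w_0$ and $G=-\CC Ew_0$.
\end{proof}

Since $\lambda>1/2$, the second bound in \eqref{Wp} holds for some $p>1$. We now turn to the dependence of the elastic energy on the profile.

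\begin{proposition}\label{shape}
The functional $\cE$ is analytic on $\cU\subset C^1$. If $\rho\in\cN$ and $\|\rho\|_{C^{1,a}}\le K$, then for all $\psi\in C^1([0,1])$ and $\eps>0$,
\begin{equation}\label{DE}
D\cE(\rho)[\psi]=\int_0^1\oW\psi\,d\xi\,,\qquad|D^2\cE(\rho)[\psi,\psi]|\le\eps\|\psi'\|_2^2+C(\eps,a,K)\|\psi\|_2^2\,.
\end{equation}
If $2p(1-\lambda)<1$, the map $\rho\mapsto\oW$ is analytic from $C^{1,a}\cap\operatorname{int}\cN$ into $L^p(0,1)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Analyticity.} By a change of variables, $\cE(\rho+\psi)$ is the minimum over $z\in H^1_b(\Omega_\rho)$ of
\[
Q(\psi,z):=\int_{\Omega_\rho}W\big(\nabla w_0+\nabla z(\nabla T_\psi)^{-1}\big)\det\nabla T_\psi\,.
\]
The minimizer $z_\psi$ solves a linear problem, uniquely solvable at $\psi=0$, whose coefficients are analytic functions of $\psi\in C^1$ with values in $L^\infty$. Hence $z_\psi\in H^1_b$ and $\cE(\rho+\psi)$ are analytic in $\psi$.

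If $\rho\in C^{1,a}$, the coefficients are also analytic functions of $\psi\in C^{1,a}$ with values in $C^{0,a}$. Multiplication by $C^{0,a}$ functions is bounded for $\|\cdot\|_*$. By Theorem \ref{corner} and a Neumann series, $\nabla z_\psi$ is analytic for this norm. This proves the last statement.

\textbf{Step 2: First variation.} Let $z:=u-w_0$ and $Z:=\partial_tT_{t\psi}|_{t=0}$. By minimality,
\[
D\cE(\rho)[\psi]=\int_{\Omega_\rho}\big(W(Eu)\operatorname{div}Z-\CC Eu\cdot(\nabla z\nabla Z)\big)\,.
\]
The left-hand side does not depend on $\eta$. In the collar $\nabla Z=\eta^{-1}\chi'\psi\,\partial_r\Phi\otimes\nabla(r-\rho)+O(1)$. Moreover $\partial_r\Phi\cdot\nabla(r-\rho)=1$, while $\nabla(r-\rho)=Jn$ and $(\CC Eu)n=0$ on $\Gamma_\rho$. Now $\nabla u$ is continuous away from the corners, and $|\nabla u|^2\le C\min\{\xi,1-\xi\}^{2\lambda-2}$, which is integrable in $\xi$. Letting $\eta\to0$ we obtain the first formula in \eqref{DE}.

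\textbf{Step 3: Second variation.} Let $\dot z:=\partial_tz_{t\psi}|_{t=0}$. Then
\[
D^2\cE(\rho)[\psi,\psi]=Q_{\psi\psi}[\psi,\psi]-Q_{zz}[\dot z,\dot z]\,,\qquad Q_{zz}[\dot z,\cdot]=-Q_{\psi z}[\psi,\cdot]\,.
\]
The derivatives of $\nabla T_{t\psi}$ at $t=0$ are supported in the collar. The first is bounded by $Ck$ and the second by $Ck^2$, where $k:=|\psi'|+|\psi|/\eta$. By Korn's inequality, \eqref{Wp}, and the inequality $d\ge c|r-\rho(\xi)|$, we get
\[
|D^2\cE(\rho)[\psi,\psi]|\le C\int_0^1k^2\int_{\rho-\eta}^\rho d^{2\lambda-2}dr\,d\xi\le C\eta^{2\lambda-1}\big(\|\psi'\|_2^2+\eta^{-2}\|\psi\|_2^2\big)\,.
\]
Since $\lambda>1/2$, it suffices to choose $\eta$ small.
\end{proof}

\section{Euler--Lagrange Equations}

Let $\cV:=H^3(0,1)\cap H_0^1(0,1)$ if $\nu>0$, and $\cV:=H^2(0,1)\cap H^1_0(0,1)$ if $\nu=0$. We embed $\cV$ in $\cH:=L^2(0,1)\times\R^2$ by $\varphi\mapsto(\varphi,\varphi'(0),\varphi'(1))$, and we define
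\[
g_\rho(v,\varphi):=\int_0^1Jv\varphi\,d\xi+\sigma_0(v_0\varphi_0+v_1\varphi_1)
\]
for $(v,v_0,v_1)$ and $(\varphi,\varphi_0,\varphi_1)$ in $\cH$. For $\rho\in\cN$ this is uniformly equivalent to the scalar product of $\cH$. We also set $[\psi]_\nu^2:=\|\psi\|_{H^1}^2+\nu\|\psi''\|_2^2$.

By a \emph{controlled set} we mean a convex set of one of the two types
\begin{itemize}
\item[(a)] $\cK=\{\rho\in\cN:\|\rho\|_{H^2}\le K\}$, where $\nu>0$;
\item[(b)] $\cK=\{\rho\in\cN:\|\rho\|_{C^{1,a}}\le K,\ \nu(1+\|\rho''\|_2^4)\le\eps_0\}$, where $\nu\ge0$.
\end{itemize}
In (b) the last condition is void if $\nu=0$, and $\eps_0=\eps_0(\cN,a,K)\le1$ is so small that Lemmas \ref{convex} and \ref{elliptic} hold. \emph{For sets of type} (b), \emph{all constants are independent of $\nu$.}

\begin{lemma}\label{convex}
If $\rho$ belongs to a controlled set and $\psi\in H^2$ ($\psi\in C^1$ if $\nu=0$), then
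\begin{equation}\label{hessian}
c[\psi]_\nu^2-C\|\psi\|_2^2\le D^2\cF_\nu(\rho)[\psi,\psi]\le C[\psi]_\nu^2\,.
\end{equation}
Consequently, if $\rho_0$ and $\rho_1=\rho_0+w'$ belong to this set and $w\in\cV$, then
\begin{align}
\cF_\nu(\rho_1)-\cF_\nu(\rho_0)-D\cF_\nu(\rho_0)[w']&\ge c[w']_\nu^2-C\|w\|_2^2\,,\label{taylor}\\
\big(D\cF_\nu(\rho_1)-D\cF_\nu(\rho_0)\big)[w']&\ge c[w']_\nu^2-C\|w\|_2^2\,.\label{monotone}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{geometry} and \eqref{DE}, the functional $\cF_0=\cS+\cE$ satisfies \eqref{hessian} with $\nu=0$. Next, $\cB=\frac12\int_0^1(J^{-5/2}\rho''+b)^2d\xi$ with $b=b(\xi,\rho,\rho')$. Thus $\cB$ is analytic on $H^2\cap\cU$. With $M:=1+\|\rho''\|_2$, direct differentiation gives
\begin{gather}
|D\cB(\rho)[\psi]|\le CM\|\psi''\|_2+CM^2\|\psi\|_{C^1}\,,\label{DB}\\
c\|\psi''\|_2^2-CM^2\|\psi\|_{C^1}^2\le D^2\cB(\rho)[\psi,\psi]\le C\|\psi''\|_2^2+CM^2\|\psi\|_{C^1}^2\,.\nonumber
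\end{gather}
Since $\|\psi\|_{C^1}^2\le C\|\psi\|_{H^1}\|\psi\|_{H^2}$, we have $M^2\|\psi\|^2_{C^1}\le\eps\|\psi''\|_2^2+C_\eps M^4\|\psi\|_{H^1}^2$. In case (b), the term $C\nu M^4\|\psi\|_{H^1}^2$ is absorbed by $D^2\cF_0$ if $\eps_0$ is small. In case (a), we interpolate $H^1$ between $H^2$ and $L^2$. This proves \eqref{hessian}. The other inequalities follow by integrating along a segment and using $\|w'\|_2^2\le\|w\|_2\|w''\|_2$.
\end{proof}

\begin{theorem}\label{weakform}
Let $\rho(t)\in\cN$, $0\le t\le T$, describe a family of admissible islands satisfying condition {\rm(i)} of Definition \ref{solution}. This family is a solution if and only if $U\in H^1(0,T;\cH)$, $\int_0^T\|\dot U\|_2^q\,dt<\infty$, and, for a.e.\ $t$,
\begin{equation}\label{star}
g_\rho(\dot U,\varphi)+D\cF_\nu(\rho)[\varphi']=0\quad\text{for all }\varphi\in\cV\,.
\end{equation}
In this case $\dot U=\partial_s\zeta$ and $\cD=g_\rho(\dot U,\dot U)$.
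\end{theorem}

The proof is based on the analysis of \eqref{star} at a fixed time.

\begin{lemma}\label{EL}
Let $\rho\in\cN\cap C^{1,a}$, with $\rho\in H^2$ if $\nu>0$, and let $(v,v_0,v_1)\in\cH$. Then \eqref{star} holds with this element in place of $\dot U$ if and only if $\kappa\in L^1$ ($\kappa\in W^{2,1}$ and $\kappa=0$ at the endpoints, if $\nu>0$), $\zeta\in H^1$, and
\[
\partial_s\zeta=v\,,\qquad\sigma_0v_0=-Y_\alpha\,,\qquad\sigma_0v_1=-Y_\beta\,.
\]
\end{lemma}

\begin{proof}
Suppose first that $\rho\in W^{4,1}$, or $\rho\in W^{2,1}$ if $\nu=0$. Let $Z:=\psi\,\partial_r\Phi$ and $P:=(\gamma-\nu\kappa^2/2)\tau-\nu\,\partial_s\kappa\,n$. The variations of $ds$ and $\theta$ are $\tau\cdot\partial_sZ\,ds$ and $n\cdot\partial_sZ$, and $\partial_sP=(\oW-\zeta)n$. Integrating by parts and using \eqref{geometry} and \eqref{DE}, we find
\[
D\cF_\nu(\rho)[\psi]=\int_0^1\zeta\psi\,d\xi+\Big[\nu\kappa\,n\cdot\partial_sZ+(P\cdot\mathbf e_1-\gamma_0)Z\cdot\mathbf e_1\Big]_{\xi=0}^{\xi=1}.
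\]
If $\nu\kappa$ vanishes at the endpoints, this becomes
\begin{equation}\label{first}
D\cF_\nu(\rho)[\psi]=\int_0^1\zeta\psi\,d\xi+Y_\alpha\psi(0)+Y_\beta\psi(1)\,,
\end{equation}
and the ``if'' part follows by taking $\psi=\varphi'$.

Conversely, assume \eqref{star}. For a suitable primitive $\hat\zeta\in H^1$ of $Jv$, we have
\[
D\cF_\nu(\rho)[\psi]=\int_0^1\hat\zeta\psi\,d\xi-\sigma_0\big(v_0\psi(0)+v_1\psi(1)\big)\quad\text{for all smooth }\psi\,.
\]
If $\nu=0$, it follows that $\partial_{\rho'}J\in W^{1,1}$, and so $\rho\in W^{2,1}$ by \eqref{geometry}. If $\nu>0$, the function $k:=J^{-5/2}(J^{-5/2}\rho''+b)$ satisfies $k''=f_1'+f_0$. Here $f_0\in L^1$, and $f_1$ is a quadratic polynomial in $\rho''$ whose coefficients are smooth functions of $(\xi,\rho,\rho')$. Hence $k,\rho''\in W^{1,1}$. In turn $f_1\in W^{1,1}$, so that $k,\rho''\in W^{2,1}$.

We can now compare the two expressions for $D\cF_\nu(\rho)$. Test functions with compact support give $\zeta=\hat\zeta$. Since the values of $\psi'$ at the endpoints are arbitrary, $\nu\kappa=0$ there. The remaining conditions follow from \eqref{first}.
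\end{proof}

\begin{proof}[Proof of Theorem \ref{weakform}]
Take in (iii) a function $f$ such that $f\circ\Phi=\varphi(\xi)$. By \eqref{area} we get $\frac d{dt}\int U\varphi'd\xi=\int\partial_s\zeta\,\varphi'd\xi$, that is, $\dot U=\partial_s\zeta$. Conversely, if $U\in H^1(0,T;L^2)$, mollifying in time in \eqref{area} gives $\frac d{dt}\int_{\Omega(t)}f=-\int_\Gamma\dot U\,\partial_sf\,ds$. Since the last two components of $\dot U\in\cH$ are $-\dot\alpha$ and $\dot\beta$, the result follows from Lemma \ref{EL}.
\end{proof}

\begin{lemma}\label{dissipation}
Let \eqref{star} hold on an interval $I$, with $\rho(t)$ in a controlled set and $v:=\dot U\in L^2(I;\cV)$. Then $\cF_\nu(\rho)$ is absolutely continuous, with derivative $-\cD$. If $\nu>0$ and $\cD$ is bounded, then $\cD$ is locally absolutely continuous and
\begin{align}
\dot\cD+c\|v\|_{H^3}^2&\le C\cD(1+\cD)\quad\text{in case {\rm(a)}},\label{Da}\\
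\dot\cD+c\|v\|_{H^2}^2&\le C(1+\cD)^{7/3}\quad\text{in case {\rm(b)}}.\label{Db}
\end{align}
The same is true if $U(t)$ and the test functions are restricted to a finite-dimensional subspace of $\cV$.
\end{lemma}

\begin{proof}
By \eqref{hessian} the chain rule applies to $\cF_\nu(\rho(t))$, and it suffices to take $\varphi=v$ in \eqref{star}. For the second part, let the superscript $h$ denote translation by $h$ in time. Testing \eqref{star} at times $t$ and $t+h$ with $v^h+v$, we obtain
\[
\cD^h-\cD=-\big(D\cF_\nu(\rho^h)-D\cF_\nu(\rho)\big)[(v^h+v)']-\int_0^1(J^h-J)v\,v^hd\xi\,.
\]
After division by $h$ the right-hand side converges in $L^1_{\rm loc}(I)$. Hence
\[
\dot\cD=-2D^2\cF_\nu(\rho)[v',v']-\int_0^1\dot Jv^2d\xi\,.
\]
Since $|\dot J|\le C(|v'|+|v''|)$, by the Gagliardo--Nirenberg inequalities the last term is at most
\[
C\|v\|_{H^2}\|v\|_4^2\le C\|v\|_{H^2}^{5/4}\|v\|_2^{7/4}\le C\|v\|_{H^3}^{5/6}\|v\|_2^{13/6}.
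\]
By Young's inequality this is bounded both by $\eps\|v\|_{H^2}^2+C_\eps\cD^{7/3}$ and by $\eps\|v\|_{H^3}^2+C_\eps\cD^{13/7}$. We conclude using \eqref{hessian}.
\end{proof}

\section{Existence with Regularization and Uniqueness}

\begin{theorem}\label{existence}
Let $\nu>0$ and $K>0$. There are $T,C>0$ such that every admissible $\rho_0$ with $\|\rho_0-\rho_*\|_{C^1}<\eps_*$ and $\|\rho_0\|_{H^2}\le K$ is the initial value of a solution $\rho\in C([0,T];H^2)$, with values in $\cN$, which satisfies the energy identity and
\begin{equation}\label{smoothing}
t\,\cD(t)+\int_0^Tt'\|\dot U\|_{H^3}^2dt'\le C\quad\text{for a.e.\ }t\in(0,T)\,.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: Approximation.} Let $P_n$ be the orthogonal projection of $\cV$ onto its subspace $\cV_n$ of polynomials of degree at most $n$. For large $n$, let $U_n(t)\in\cV_n$ solve the ordinary differential equation obtained by restricting \eqref{star} to $\varphi\in\cV_n$, with $U_n(0)=P_nU_0$.

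As long as $\rho_n\in\cN$, the energy decreases. By \eqref{coercive}, $\rho_n$ stays in a set of type (a) that depends only on $K$, and $\int\cD_n\,dt\le C$. Thus $\|U_n(t)-U_n(0)\|_2\le Ct^{1/2}$. Interpolating with the $H^3$ bound, we get $\|\rho_n(t)-\rho_n(0)\|_{C^1}\le Ct^{1/12}$. Hence $\rho_n$ remains in $\cN$ up to a time $T=T(K)$. By \eqref{Da},
\[
\frac d{dt}(t\cD_n)+ct\|\dot U_n\|_{H^3}^2\le\cD_n+C(1+\cD_n)\,t\cD_n\,,
\]
and Gronwall's lemma gives \eqref{smoothing} for $U_n$.

\textbf{Step 2: Convergence.} Up to a subsequence, $U_n\to U$ in $C([0,T];C^2)$, weakly in $H^1(0,T;\cH)$, and weakly star in $L^\infty(0,T;\cV)$. By \eqref{monotone} and the equation for $U_n$,
\begin{align*}
c\|U_n-U\|_\cV^2\le{}&-g_{\rho_n}(\dot U_n,U_n-P_nU)+D\cF_\nu(\rho_n)[(P_nU-U)']\\
&-D\cF_\nu(\rho)[(U_n-U)']+C\|U_n-U\|_2^2\,.
\end{align*}
The time integral of each term on the right tends to zero. Hence $U_n\to U$ in $L^2(0,T;\cV)$, and \eqref{star} and \eqref{smoothing} pass to the limit.

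By \eqref{smoothing}, $U$ is continuous in $\cV$ for $t>0$. By \eqref{taylor}, $\cF_\nu$ is weakly lower semicontinuous on the controlled set, and so $\cF_\nu(\rho(t))\le\cF_\nu(\rho_0)$. As $U(t)\rightharpoonup U_0$ in $\cV$ when $t\to0$, a second application of \eqref{taylor} shows that this convergence is strong. The energy identity now follows from Lemma \ref{dissipation}.
\end{proof}

By interpolation and H\"older's inequality, \eqref{smoothing} and the energy identity imply that
\begin{equation}\label{1211}
\int_0^T\|\dot U\|_{H^2}^{12/11}dt\le C\int_0^T\big(t\|\dot U\|_{H^3}^2\big)^{4/11}\cD^{2/11}t^{-4/11}dt\le C\,.
\end{equation}
The next theorem compares a solution having this kind of regularity with an arbitrary one. It holds also for $\nu=0$.

\begin{theorem}\label{uniqueness}
Let $\rho$ and $\tilde\rho$ be solutions on $[0,T]$ with values in the same controlled set. Let $k:=12/11$ if $\nu>0$ and $k:=8/7$ if $\nu=0$, and assume that $\dot U\in L^k(0,T;H^2)$. Then
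\[
\|\tilde U(t)-U(t)\|_\cH^2\le C\|\tilde U(0)-U(0)\|_\cH^2\exp\Big(C\int_0^T\big(1+\|\dot U\|_{H^2}^k+\|\partial_t\tilde U\|_2^q\big)dt'\Big).
\]
\end{theorem}

\begin{proof}
Let $w:=\tilde U-U$. We subtract the two equations, test with $w$, and use \eqref{monotone}. Since $|\tilde J-J|\le C(|w'|+|w''|)$ and $\|\dot J\|_2\le C\|\dot U\|_{H^2}$, we obtain
\[
\frac12\frac d{dt}g_\rho(w,w)+c\|w\|_\cV^2\le C\|w\|_2^2+C\|\dot U\|_{H^2}\|w\|_4^2+C\|\partial_t\tilde U\|_2\|w\|_{H^2}\|w\|_\infty\,.
\]
If $\nu=0$ we use the inequalities
\[
\|w\|_4^2\le C\|w\|_\cV^{1/4}\|w\|_2^{7/4},\qquad\|w\|_{H^2}\|w\|_\infty\le C\|w\|_\cV^{5/4}\|w\|_2^{3/4}.
\]
If $\nu>0$ they hold with the pairs of exponents $(1/6,11/6)$ and $(5/6,7/6)$. By Young's inequality, the last two terms are at most $\eps\|w\|_\cV^2+C_\eps(\|\dot U\|_{H^2}^k+\|\partial_t\tilde U\|_2^{k_1})\|w\|_2^2$, where $k_1=8/3$ if $\nu=0$ and $k_1=12/7$ if $\nu>0$. Since $k_1\le q$, Gronwall's lemma concludes the proof.
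\end{proof}

\begin{corollary}\label{maxnu}
Let $\nu>0$. Every admissible island is the initial value of a unique maximal solution, defined on an interval $[0,\Tm)$. It is continuous in $H^2$ and satisfies the energy identity. In any chart, $\dot U\in L^\infty_{\rm loc}(\cH)\cap L^2_{\rm loc}(\cV)$ for $t>0$. If $\Tm<\infty$, then $\dd(\Gamma(t))\to0$ as $t\to\Tm$.
\end{corollary}

\begin{proof}
By \eqref{1211} and Theorem \ref{uniqueness}, to the right of any time $t_0$ every solution agrees with the one given by Theorem \ref{existence} with datum $\Gamma(t_0)$. This proves uniqueness. By compactness, the time $T$ of that theorem is uniform on the sets \eqref{compact} with $p=2$. Hence every positive time is interior to one of these intervals, which gives the regularity and the energy identity. By \eqref{coercive}, $L$ and $\|\kappa\|_2$ are bounded on $[0,\Tm)$. Thus, if $\dd(\Gamma(t_n))\ge c$ for some sequence $t_n\to\Tm<\infty$, the solution can be continued beyond $\Tm$.
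\end{proof}

\section{Removing the Regularization}

Given $1<p<2$, we set
\[
\delta:=1-\frac1p\in\Big(0,\frac12\Big),\qquad N_\nu(\Gamma):=\|\kappa\|_p+\nu^{1/4-\delta/2}\|\kappa\|_2\,,
\]
where the last term is omitted if $\nu=0$. If $\nu\le1$, a bound on $N_\nu$ persists when $p$ is decreased. In Theorem \ref{uniform} and Lemma \ref{elliptic} we assume that $2p(1-\lambda)<1$, where $\lambda$ is the exponent associated with $\cN$.

\begin{theorem}\label{uniform}
For every $K>0$ there are $\nu_1,T,C>0$ with the following property. Let $0\le\nu\le\nu_1$, and let $\rho_0$ be admissible, with $\|\rho_0-\rho_*\|_{C^1}<\eps_*$ and $N_\nu(\rho_0)\le K$. Then there is a solution on $[0,T]$ starting from $\rho_0$, with values in $\cN$, which satisfies the energy identity and
\begin{gather}
\|\rho(t)\|_{C^{1,\delta}}+\nu^{1/4-\delta/2}\|\rho''(t)\|_2\le C\quad\text{for }0\le t\le T\,,\label{U1}\\
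\cD(t)+\int_t^T\|\dot U\|_{H^2}^2dt'\le Ct^{\delta/2-3/4}\quad\text{for a.e.\ }t\in(\nu^2,T)\,.\label{U2}
\end{gather}
\end{theorem}

We need an elliptic estimate that is uniform in $\nu$.

\begin{lemma}\label{elliptic}
Let $\rho$ belong to a set of type {\rm(b)} and satisfy \eqref{star} at some time. Then $|\rho''|\le f_1+f_2$, where
\[
\|f_1\|_p+\nu^{1/4-\delta/2}\|\rho''\|_2\le C\big(1+\nu^{1/4-\delta/2}\|\zeta\|_2\big)\,,\qquad\|f_2\|_2\le C\|\zeta\|_2\,.
\]
Moreover,
\begin{equation}\label{restart}
N_\nu(\rho)\le C(1+\cD^{1/2})\,.
\end{equation}
\end{lemma}

\begin{proof}
If $\nu=0$, the first statement follows from $\gamma\kappa=\oW-\zeta$, \eqref{geometry}, and \eqref{Wp}. Let $\nu>0$. By Lemma \ref{EL},
\[
\gamma\kappa-\nu\,\partial_{ss}\kappa=\oW-\zeta+\nu\kappa^3/2\,,\qquad\kappa(0)=\kappa(L)=0\,.
\]
Let $k(s):=(4\gamma\nu)^{-1/2}\exp(-|s|\sqrt{\gamma/\nu})$, so that $\|k\|_r\le C\nu^{-(1-1/r)/2}$ for $1\le r\le\infty$. Extending all functions by zero, we have by the maximum principle
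\[
|\kappa|\le k*\oW+k*|\zeta|+\nu\,k*|\kappa|^3.
\]
Since $\nu^{1/2}\|\kappa\|_2^2\le C\eps_0^{1/2}$, Young's convolution inequality gives
\begin{equation}\label{cubic}
\nu\|k*|\kappa|^3\|_r\le C\eps_0^{1/2}\nu^{1/(2r)}\|\kappa\|_\infty\,.
\end{equation}
Let $M:=\|\oW\|_p+\nu^{1/4-\delta/2}\|\zeta\|_2$. If $\eps_0$ is small, \eqref{cubic} with $r=\infty$ yields $\|\kappa\|_\infty\le C\nu^{-1/(2p)}M$. Using \eqref{cubic} with $r=p$ and $r=2$, we see that $k*\oW+\nu\,k*|\kappa|^3$ is bounded by $CM$ in $L^p$ and by $C\nu^{\delta/2-1/4}M$ in $L^2$. As $\|k*|\zeta|\|_2\le C\|\zeta\|_2$, the first statement follows from \eqref{geometry} and \eqref{Wp}.

Finally, fix $\psi\in C_c^\infty(0,1)$ with integral one. By \eqref{first} and \eqref{DB}, $|\int\zeta\psi\,d\xi|\le C$. Hence $\|\zeta\|_2\le C(1+\|\partial_s\zeta\|_2)$, which gives \eqref{restart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
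In Steps 1--4 we assume that $\nu>0$ and consider the solution of Corollary \ref{maxnu}. Let $\cK$ be a set of type (b) with $a=\delta/2$, whose H\"older bound exceeds by one the bound on $\|\rho_0\|_{C^{1,\delta/2}}$ implied by the hypotheses. Since $\nu\|\rho_0''\|_2^4\le C\nu^{2\delta}$, the function $\rho_0$ is interior to $\cK$ in $H^2$ if $\nu_1$ is small. We work on the maximal subinterval $[0,T']$ of $[0,T]$ on which $\rho(t)\in\cK$. The constants below do not depend on $T$ or $\nu_1$, provided these are small. We set
\[
\ell:=\max\{t^{1/4},\nu^{1/2}\}\le1\,,\qquad w:=U(t)-U_0\,,\qquad\Delta:=\int_0^t\cD\,dt'.
\]

\textbf{Step 1: Energy estimate.} We apply \eqref{first} to $\cF_0$ and \eqref{DB} to $\cB$. Since $\|\psi\|_{C^1}\le C\nu^{-1/4}[\psi]_\nu$ and $\nu^{1/4+\delta/2}\le\ell^{1/2+\delta}$, we get
\begin{equation}\label{slope}
|D\cF_\nu(\rho_0)[\psi]|\le C\big(\|\psi\|_{1/\delta}+|\psi(0)|+|\psi(1)|+\ell^{1/2+\delta}[\psi]_\nu\big)\,.
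\end{equation}
Moreover, $\|w\|_\cH^2\le Ct\Delta\le C\ell^4\Delta$, and
\[
\|w'\|_{1/\delta}\le C\|w\|_2^{1/4+\delta/2}\|w\|_{H^2}^{3/4-\delta/2}\le C\ell^{1/2+\delta}\big(\ell^{-2}\|w\|_2+\|w\|_{H^2}\big)\,.
\]
By the energy identity and \eqref{taylor},
\[
\Delta+c[w']_\nu^2\le C\ell^{1/2+\delta}\big(\Delta^{1/2}+[w']_\nu\big)+Ct\Delta\,.
\]
Therefore, if $T$ is small,
\begin{equation}\label{step1}
\Delta+[\rho(t)-\rho_0]_\nu^2\le C\ell^{1+2\delta}.
\end{equation}

\textbf{Step 2: Dissipation.} Let $t\ge\nu^2$, so that $\ell=t^{1/4}$. By \eqref{step1} there is $t_0\in(t/2,t)$ with $\cD(t_0)\le Ct^{\delta/2-3/4}$. By \eqref{Db} the derivative of $(1+\cD)^{-4/3}$ is at least $-C$. Hence
\[
(1+\cD(t))^{-4/3}\ge c\,t^{1-2\delta/3}-Ct\ge\tfrac c2\,t^{1-2\delta/3}
\]
if $T$ is small. This is the bound on $\cD$ in \eqref{U2}. The other one follows by integrating \eqref{Db} from $t$ to $T'$.

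\textbf{Step 3: Curvature.} We claim that, for a.e.\ $t$,
\begin{equation}\label{split}
|\rho''(t)|\le f_1+f_2\,,\quad\|f_1\|_p+\nu^{1/4-\delta/2}\|\rho''(t)\|_2\le C\,,\quad\|f_2\|_2\le C\ell^{\delta-1/2}.
\end{equation}
If $t\le\nu^2$, this follows from \eqref{step1}, with $f_1=|\rho_0''|$ and $f_2=|\rho''(t)-\rho_0''|$. If $t>\nu^2$, by Lemma \ref{elliptic} it suffices to show that $\|\zeta\|_2\le C\ell^{\delta-1/2}$.

Divide $(0,1)$ into equal intervals of length comparable to $\ell$, and let $\bar\zeta$ be the step function given by the averages of $\zeta$. By Step 2,
\[
\|\zeta-\bar\zeta\|_2\le C\ell\,\cD^{1/2}\le C\ell^{\delta-1/2}.
\]
Let $\psi\in C_c^\infty(0,1)$ be obtained by multiplying $\bar\zeta$, on each interval, by a rescaled copy of a fixed bump function with average one. Then $\int\bar\zeta\psi\,d\xi=\|\bar\zeta\|_2^2$ and, since $\nu\le\ell^2$,
\[
\|\psi\|_2+\ell[\psi]_\nu+\ell^{1/2-\delta}\|\psi\|_{1/\delta}\le C\|\bar\zeta\|_2\,.
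\]
By \eqref{first}, \eqref{hessian}, \eqref{slope}, and \eqref{step1},
\[
\int_0^1\zeta\psi\,d\xi=D\cF_\nu(\rho(t))[\psi]\le|D\cF_\nu(\rho_0)[\psi]|+C[\rho(t)-\rho_0]_\nu[\psi]_\nu\le C\ell^{\delta-1/2}\|\bar\zeta\|_2\,.
\]
Thus $\|\bar\zeta\|_2\le C\ell^{\delta-1/2}$, and \eqref{split} is proved.

\textbf{Step 4: Conclusion for $\nu>0$.} By \eqref{split} and H\"older's inequality,
\[
|\rho'(t,\xi_1)-\rho'(t,\xi_2)|\le C|\xi_1-\xi_2|^\delta\quad\text{if }|\xi_1-\xi_2|\le\ell\,.
\]
The same is true for $\rho_0'$, and $\|\rho(t)-\rho_0\|_{H^1}\le C\ell^{1/2+\delta}$ by \eqref{step1}. Averaging over intervals of length $\ell$, we find $\|\rho(t)-\rho_0\|_{C^1}\le C\ell^\delta$. This extends the H\"older bound to $|\xi_1-\xi_2|\ge\ell$, and proves \eqref{U1}. In turn,
\[
\|\rho(t)-\rho_0\|_{C^{1,\delta/2}}\le C\ell^{\delta/2},\qquad\nu(1+\|\rho''(t)\|_2^4)\le C\nu^{2\delta},
\]
for all $t\le T'$ by continuity. If $T$ and $\nu_1$ are small, $\rho(t)$ cannot reach the boundary of $\cK$. Since $\dd\geq c$ on $\cN$, Corollary \ref{maxnu} shows that $T'=T<\Tm$.

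\textbf{Step 5: The case $\nu=0$.} Let $\nu_k\to0^+$. Extend $\rho_0\in W^{2,p}$ to $\R$, mollify it at the scale $\nu_k^{1/2}$, and add a constant to restore the area. The resulting functions converge to $\rho_0$ in $C^1$, and their $N_{\nu_k}$ is bounded in terms of $K$. Let $\rho_k$ be the corresponding solutions.

By \eqref{U1} and the energy identity, up to a subsequence $\rho_k\to\rho$ in $C([0,T];C^{1,\delta/2})$ and $\dot U_k\rightharpoonup\dot U$ in $L^2(0,T;\cH)$. Now $D\cF_0$ is continuous on $\cU\subset C^1$, while $\nu_kD\cB(\rho_k)[\varphi']\to0$ for smooth $\varphi$ by \eqref{DB} and \eqref{U1}. Thus $\rho$ satisfies \eqref{star} with $\nu=0$. It satisfies \eqref{U1} and \eqref{U2} by lower semicontinuity.

By \eqref{restart}, $\|\kappa\|_p$ is locally bounded on $(0,T]$. By \eqref{U2} and H\"older's inequality,
\begin{equation}\label{dyadic}
\int_{t/2}^t\big(\cD^{4/3}+\|\dot U\|_{H^2}^{8/7}\big)dt'\le Ct^{2\delta/7},
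\end{equation}
and these bounds can be summed over dyadic intervals. In particular $\dot U\in L^{8/3}(0,T;L^2)$, and $\rho$ is a solution. The energy identity follows from Lemma \ref{dissipation} and the continuity of $\cF_0$ in $C^1$.
\end{proof}

\begin{corollary}\label{maxzero}
Let $\nu=0$. Every admissible island is the initial value of a unique maximal solution, defined on an interval $[0,\Tm)$. It satisfies the energy identity, and $\cD$ is locally bounded on $(0,\Tm)$. If $\Tm<\infty$, then $1/\dd(\Gamma(t))+\|\kappa(t)\|_p\to\infty$ as $t\to\Tm$, for every $p>1$.
\end{corollary}

\begin{proof}
By \eqref{dyadic}, Theorem \ref{uniqueness} applies to the solutions given by Theorem \ref{uniform}. Their existence time is uniform on each set \eqref{compact}: cover it with finitely many neighborhoods $\cN$, and decrease $p$. We can therefore repeat the proof of Corollary \ref{maxnu}.
\end{proof}

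\begin{theorem}\label{limit}
Let $\Gamma$ be a maximal solution with parameter $\nu\ge0$, and let $T<\Tm$. Let $\Gamma_k$ be maximal solutions with parameters $\nu_k$ such that $\Gamma_k(0)\to\Gamma(0)$ in $C^1$. Assume that either
\begin{itemize}
\item[(1)] $\nu_k=\nu>0$ and the curvatures of $\Gamma_k(0)$ are bounded in $L^2$; or
\item[(2)] $\nu=0$, $0\le\nu_k\to0$, and $N_{\nu_k}(\Gamma_k(0))$ is bounded for some $1<p<2$.
\end{itemize}
Then $\Gamma_k$ is defined on $[0,T]$ for large $k$, and $\Gamma_k(t)\to\Gamma(t)$ in $C^1$, uniformly on $[0,T]$.
\end{theorem}

Note that (2) holds if $\nu_k\to0$ and all the $\Gamma_k(0)$ equal a fixed island of class $H^2$.

\begin{proof}
In case (1), the $H^2$ norms of the $\Gamma_k(t)$ are bounded by \eqref{coercive}. We cover the trajectory of $\Gamma$ with finitely many charts and apply Theorems \ref{existence} and \ref{uniqueness} on consecutive intervals of fixed length. Convergence in $\cH$ gives convergence in $C^1$ by interpolation.

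In case (2), cover $\{\Gamma(t):0\le t\le T\}$ with finitely many balls $\{\|\rho-\rho_*\|_{C^1}<\eps_*\}$. Decrease $p$ so that $2p(1-\lambda)<1$ for each of them, and so that $\Gamma$ satisfies Definition \ref{solution}(i) with this $p$. Call $t\in(0,T]$ \emph{good} if, for large $k$, the solutions $\Gamma_k$ are defined on $[0,t]$, satisfy \eqref{U1} there with a constant independent of $k$, and converge to $\Gamma$ uniformly in $C^1$. Small times are good, by Theorem \ref{uniform}, the compactness argument in Step 5 of its proof, and uniqueness.

Let $t_*$ be the supremum of the good times, and choose one of the balls containing $\Gamma(t_*)$. Near $t_*$ we have $\cD\le D_*$ for some constant $D_*$. Let $\eps>0$ be small. At good times $\cF_{\nu_k}(\Gamma_k(t))\to\cF_0(\Gamma(t))$. By the energy identities, for large $k$ there is $t_k\in(t_*-2\eps,t_*-\eps)$ at which \eqref{star} holds and $\cD_k(t_k)\le D_*+1$.

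Since $\rho_k\to\rho$ in $C^{1,\delta/2}$ on this interval, for large $k$ the function $\rho_k(t_k)$ lies in a set of type (b) that does not depend on $\eps$. By \eqref{restart}, $N_{\nu_k}(\rho_k(t_k))$ is bounded by a constant independent of $\eps$. Restarting at $t_k$, we obtain from Theorem \ref{uniform} an existence time $T_1$ that is also independent of $\eps$. By compactness and uniqueness, $\min\{T,t_*-2\eps+T_1\}$ is good. Taking $2\eps<T_1$, we conclude that $T$ is good.
\end{proof}

\section{Long-Time Behavior}

\begin{theorem}\label{asymptotic}
Let $\nu\ge0$, and let $\Gamma$ be a maximal solution. Assume that there is a sequence $t_n\to\Tm$ along which $1/\dd$ is bounded and, if $\nu=0$, also $\|\kappa\|_p$ is bounded for some $p>1$. Then $\Tm=\infty$, and $\Gamma(t)$ converges in $C^1$ to an equilibrium as $t\to\infty$.
\end{theorem}

We use the \L ojasiewicz--Simon inequality in the following form \cite[Theorem 2]{FM}. Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces, with $\langle x,x\rangle\ne0$ for $x\ne0$. Let $F$ be a $C^2$ function near a critical point $x_*\in\mathcal X$. Assume that $DF$ is analytic with values in $\tilde{\mathcal X}$, and that its derivative at $x_*$ is a Fredholm operator of index zero from $\mathcal X$ into $\tilde{\mathcal X}$. Then there is $\vartheta\in[1/2,1)$ such that $|F(x)-F(x_*)|^\vartheta\le C\|DF(x)\|_{\tilde{\mathcal X}}$ near $x_*$.

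In the next lemma and in the proof of Theorem \ref{asymptotic} we set $\delta:=1/2$ if $\nu>0$. If $\nu=0$, then $p$ and $\delta$ are as in Theorem \ref{uniform}.

\begin{lemma}\label{LS}
Let the center $\rho_*$ of $\cN$ be an equilibrium, and let $\cK\ni\rho_*$ be a controlled set, of type {\rm(a)} if $\nu>0$. There are $\vartheta\in[1/2,1)$ and $\eps,C>0$ such that
\[
|\cF_\nu(\rho)-\cF_\nu(\rho_*)|^\vartheta\le C\cD^{1/2}
\]
whenever $\rho\in\cK$ is admissible, $\|\rho-\rho_*\|_{C^{1,\delta/2}}\le\eps$, and \eqref{star} holds.
\end{lemma}

\begin{proof}
Since the left-hand side is bounded, we may assume that $\cD$ is small.

If $\nu>0$, take $\mathcal X=\cV$ and $\tilde{\mathcal X}=\cV^*$, with the $L^2$ pairing. The energy is analytic, and its Hessian is Fredholm of index zero by \eqref{hessian}. By \eqref{star} the norm of its derivative is at most $C\cD^{1/2}$. By \eqref{monotone}, $\|U-U_*\|_\cV\le C(\cD^{1/2}+\eps)$, so that the inequality applies.

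If $\nu=0$, take as variable $\rho-\rho_*$ in the space $\mathcal X$ of $W^{2,p}$ functions with mean zero. Let $\tilde{\mathcal X}:=(L^p/\R)\times\R^2$, with the embedding $\psi\mapsto(\psi,0,0)$. By \eqref{first} the derivative of the energy is $(\zeta,Y_\alpha,Y_\beta)$. This map is analytic by \eqref{geometry} and Proposition \ref{shape}.

Since $W^{2,p}$ is compactly embedded in $C^{1,\delta/2}$, its linearization is a compact perturbation of $\psi\mapsto(-\gamma J^{-3}\psi'',0,0)$. The latter has kernel and cokernel of dimension two. By Lemma \ref{EL}, the norm of $(\zeta,Y_\alpha,Y_\beta)$ is at most $C\cD^{1/2}$.

It remains to check that $\rho$ is close to $\rho_*$ in $W^{2,p}$. As $\eps$ and $\cD$ tend to zero, $\oW$ tends to $\oW_*$ in $L^p$. Moreover $\zeta$ tends uniformly to the constant $\zeta_*$, because $\|\partial_s\zeta\|_2\to0$ and $\int\zeta\psi\,d\xi=D\cF_0(\rho)[\psi]$ for $\psi\in C_c^\infty(0,1)$. Hence $\gamma\kappa=\oW-\zeta$ converges in $L^p$.
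\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
By Corollaries \ref{maxnu} and \ref{maxzero}, $\Tm=\infty$. The energy decreases to a limit $F_\infty$, and $\int_0^\infty\cD\,dt<\infty$. By \eqref{compact}, up to a subsequence and to translations depending on $n$, the islands $\Gamma(t_n)$ converge in $C^1$ to an admissible island $\Gamma_{\rho_*}$. We work in a chart around it, decreasing $p$ if needed.

\textbf{Step 1:} We show that $\rho_*$ is an equilibrium and that $\cF_\nu(\rho_*)=F_\infty$. By Theorem \ref{existence} or Theorem \ref{uniform}, the solution stays in $\cN$ and is bounded in $C^{1,\delta}$ on $[t_n,t_n+T]$, with $T$ independent of $n$. Choose $t_n'$ in this interval such that \eqref{star} holds and $\cD(t_n')\to0$. Since $\|U(t_n')-U(t_n)\|_\cH\to0$, we have $\rho(t_n')\to\rho_*$ in $C^1$. If $\nu>0$, the convergence is weak in $H^2$, and hence strong by \eqref{monotone} and \eqref{star}. In both cases we can pass to the limit in the energy and in \eqref{star}.

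\textbf{Step 2:} Let $\eps<\eps_*$ be as in Lemma \ref{LS}. Let $[t_n,\bar t_n)$ be the maximal interval on which $\|\rho(t)-\rho_*\|_{C^{1,\delta/2}}\le\eps$. We claim that $\rho$ is bounded in $C^{1,\delta}$ on a slightly larger interval, uniformly in $n$.

For $\nu>0$ this follows from \eqref{coercive}. For $\nu=0$, let $K$ bound both $N_0(\rho(t_n))$ and the right-hand side of \eqref{restart} when $\cD\le1$, and let $T$ be the corresponding time in Theorem \ref{uniform}. If $n$ is large, each $t\in(t_n+T,\bar t_n+T/2)$ is preceded by a time $t'\in(t-T,t-T/2)$ with $\cD(t')\le1$. We apply \eqref{U1} starting from $t'$, or from $t_n$ if $t\le t_n+T$. This proves the claim.

We may assume that $\cF_\nu>F_\infty$ at all times, since otherwise the solution is eventually constant. By Lemma \ref{LS}, $-\frac d{dt}(\cF_\nu-F_\infty)^{1-\vartheta}\ge c\cD^{1/2}$ on $(t_n,\bar t_n)$. Thus
\[
\int_{t_n}^{\bar t_n}\|\dot U\|_\cH\,dt\le C\big(\cF_\nu(\Gamma(t_n))-F_\infty\big)^{1-\vartheta}\to0\,.
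\]
Interpolating with the $C^{1,\delta}$ bound, we see that $\|\rho(t)-\rho_*\|_{C^{1,\delta/2}}\le\eps/2$ on $[t_n,\bar t_n)$ for large $n$. Hence $\bar t_n=\infty$. Fixing one such $n$, we conclude that $U(t)$ converges in $\cH$, and so $\rho(t)$ converges in $C^1$. The limit is an equilibrium by the argument of Step 1.
\end{proof}

Assume now that $|\gamma_0|<\gamma$, and let $\Gamma_c$ be the circular cap of area $A_0$ whose contact angle has cosine $\gamma_0/\gamma$. Up to translations, $\Gamma_c$ is the only minimizer of $\cS$ among islands of area $A_0$ (see \cite[Chapter 19]{Ma}).

\begin{theorem}\label{cap}
For every $1<p<2$ and $K>0$ there is $\eps>0$ with the following property. Let $0\le\nu\le\eps$ and $|e_0|\le\eps$, and let $\Gamma_0$ be an admissible island within distance $\eps$ of $\Gamma_c$ in $C^1$, with $N_\nu(\Gamma_0)\le K$. Then the solution starting from $\Gamma_0$ is global and converges in $C^1$ to an equilibrium.
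\end{theorem}

\begin{proof}
Take a chart in which $\Gamma_c$ corresponds to $\rho_*=0$, and decrease $p$ if needed. Let $\cK$ be the set of type (b) defined by $\|\rho\|_{C^{1,\delta/2}}\le1$. Enlarge $K$ so that it bounds the right-hand side of \eqref{restart} on $\cK$ when $\cD\le1$, and let $T$ be given by Theorem \ref{uniform}. Below, $o(1)$ tends to zero with $\eps$. Since $\cF_\nu(\Gamma_0)\le\cS(\Gamma_c)+o(1)$, the energy identity gives
\[
\cS(\Gamma(t))-\cS(\Gamma_c)+\int_0^t\cD\,dt'\le o(1)\quad\text{for all }t<\Tm\,.
\]

Suppose that a translate of $\Gamma(t_j)$ satisfies the hypotheses of Theorem \ref{uniform}, as is true for $t_0:=0$. Then the solution exists on $[t_j,t_j+T]$ and satisfies \eqref{U1}. By compactness and the uniqueness of the minimizer, each $\Gamma(t)$ in this interval has a translate with $\|\rho\|_{C^{1,\delta/2}}\le o(1)$. By \eqref{U1} this translate belongs to $\cK$ if $\eps$ is small.

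Choose $t_{j+1}\in(t_j+T/2,t_j+T)$ such that \eqref{star} holds and $\cD(t_{j+1})\le1$. By \eqref{restart}, a translate of $\Gamma(t_{j+1})$ satisfies the same hypotheses. The smallness required of $\eps$ does not depend on $j$. Hence $\Tm=\infty$, and Theorem \ref{asymptotic} applies to the sequence $t_j$.
\end{proof}

\section{Graphs: Minimizing Movements and Pinch-Off}

In this section $\nu>0$, the profiles are graphs of functions $h$ of $x$, extended by zero outside $[\alpha,\beta]$, primes denote derivatives in $x$, and $J:=\sqrt{1+(h')^2}$. For $\psi\in C_c^\infty(\alpha,\beta)$, the definition \eqref{zeta} reads
\begin{equation}\label{graphzeta}
\int\zeta\psi\,dx=\int\Big(\gamma\frac{h'\psi'}J+\nu\frac{h''\psi''}{J^5}-\frac{5\nu}2\frac{h'(h'')^2\psi'}{J^7}+\oW\psi\Big)dx\,.
\end{equation}
The two boundary conditions in \eqref{flow} are not part of the final statement of \cite{DFL}. We check that the limit constructed there satisfies them.

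\begin{theorem}\label{MM}
Let $(\alpha,\beta,h)$ be the evolution on $[0,T]$ obtained in \cite[Section 9]{DFL} along any convergent subsequence of the minimizing movements scheme. Then the graphs of $h(t,\cdot)$ form a solution in the sense of Definition \ref{solution}. In particular, they are determined by the initial datum.
\end{theorem}

\begin{proof}
We use the following facts from \cite[Sections 3, 6, 8, and 9]{DFL}, where $p_1>1$.
\begin{itemize}
\item The function $h$ is continuous, positive in $(\alpha,\beta)$, and has nonzero slopes at the endpoints. It is bounded in $H^2(\alpha(t),\beta(t))$ and belongs to $W^{4,p_1}(\alpha(t),\beta(t))$ for a.e.\ $t$. Moreover $\alpha,\beta\in H^1(0,T)$, and \eqref{young} holds.
\item The primitive $H(t,x):=\int_{-\infty}^xh$ is the weak limit in $H^1(0,T;L^2(\R))$ of the piecewise affine interpolations $H_k$ of the discrete primitives.
\item The piecewise constant interpolations $h_k$ are bounded in $L^\infty(H^2)$ and in $L^{p_1}(W^{4,p_1})$ on their supports. Their contact points converge uniformly, and $h_k''=0$ there. They satisfy $J_k^-\dot H_k=\zeta_k'$, where $J_k^-$ is the length element of the previous step.
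\item Away from the contact points, $h_k'\to h'$ locally uniformly. The displacements converge weakly and are bounded in $C^{1,1/2}$ up to the profile.
\end{itemize}
Condition (i) follows from the first item. By the third one, the integral over $(0,T)$ of the average of $|h''(t,\cdot)|$ on $(\alpha(t)+r,\alpha(t)+2r)$ is at most $Cr^{1-1/p_1}$. Letting $r\to0$, we get $h''(t,\alpha(t))=0$ for a.e.\ $t$. The same holds at $\beta$.

Away from the contact points, $h_k''\to h''$ in $L^2_{\rm loc}$ by interpolation, and $\oW_k\to\oW$ locally uniformly. By \eqref{graphzeta}, $\zeta_k\to\zeta$ in the sense of distributions. Hence $\partial_s\zeta=\dot H$ in $(\alpha,\beta)$, which completes the proof of (ii). Finally, $\dot H=0$ outside $[\alpha,\beta]$, and mollifying in time we obtain $\frac d{dt}\int_{\Omega(t)}f=-\int\dot H\,\partial_x(f(x,h))\,dx$. This is (iii).
\end{proof}

\begin{theorem}\label{pinch}
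Let $\nu>0$ and $t_0>0$. There is a smooth admissible graph, with Lipschitz constant less than one, for which $\Tm\le t_0$. The solution remains such a graph, its contact angles stay away from zero, the interval $(\alpha(t),\beta(t))$ contains $[-2,2]$, and $\min_{[-2,2]}h(t,\cdot)\to0$ as $t\to\Tm$.
\end{theorem}

The constants in Theorem \ref{corner} may degenerate at a thin neck. We use instead the following bounds.

\begin{lemma}\label{graphs}
If two islands are the graphs of $h_1$ and $h_2$, then
\[
\cE(h_2)\le\cE(h_1)+W(Ew_0)(\beta_2-\alpha_2)\|h_2-h_1\|_\infty\,.
\]
For an admissible graph, $\int_\alpha^\beta\oW dx\le W(Ew_0)(\beta-\alpha)$.
\end{lemma}

\begin{proof}
Let $\eta:=\|h_2-h_1\|_\infty$. In $\Omega_2$ take the competitor equal to $w_0$ for $y\le\eta$ and to $u_1(x,y-\eta)$ for $y>\eta$. This gives the first inequality. Apply it to $h$ and $h+\eps\psi$, where $\psi\in C_c^\infty(\alpha,\beta)$ and $0\le\psi\le1$. The second inequality then follows from \eqref{DE}, in a chart whose lines $\xi=\text{const}$ are vertical over the support of $\psi$.
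\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
\textbf{Step 1: Initial data.} Let $b>2$ be large, and let $h_*\ge0$ be a smooth function on $[-b,b]$ with integral $A_0$ and Lipschitz constant less than one. We require that $h_*$ vanishes exactly on $[-1,1]\cup\{\pm b\}$, that $h_*'(\pm b)\ne0$, and that $h_*''(\pm b)=0$. Let $f\in C_c^\infty(\R)$ be nonnegative and equal to $x^2-x^6$ near $0$. Let $\phi\in C_c^\infty(-b,b)$ be positive on $[-1,1]$, with $\int\phi=-\int f$. For small $\ell>0$ the graph of
\[
h_\ell(x):=h_*(x)+\ell^3\phi(x)+\ell^2f(x/\ell)
\]
is an admissible island.

Take a chart in which the graph of $h_*$ is $\rho=0$, and in which the field $N$ of Lemma \ref{chart} is vertical over $[-2,2]\cup\operatorname{supp}\phi$. The function $\rho_\ell$ corresponding to $h_\ell$ satisfies $\|\rho_\ell\|_{H^2}^2\le C\ell$ and $\|\rho_\ell\|_\infty\le C\ell^2$. Let $\rho(t)$ be the solution starting from $\rho_\ell$.

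\textbf{Step 2: Estimates.} Let $\mathcal G:=\cS+\nu\cB$. The proof of Lemma \ref{convex} shows that $\mathcal G$ satisfies \eqref{hessian} in a small closed ball of $H^2$ centered at $0$. Since $h_*''(\pm b)=0$, the computation leading to \eqref{first} gives $|D\mathcal G(0)[\psi]|\le C\|\psi\|_\infty$.

Let $t\le\ell^6$, $t<\Tm$, and suppose that the solution has remained in this ball up to time $t$. As in Step 1 of the proof of Theorem \ref{existence}, interpolation gives $\|\rho(t)-\rho_\ell\|_\infty\le Ct^{1/4}\le C\ell^{3/2}$. By Lemma \ref{graphs}, the elastic energy has changed by at most $C\ell^{3/2}$. Moreover,
\[
\mathcal G(\rho_\ell)-\mathcal G(0)\le C\ell\,,\qquad\mathcal G(\rho(t))-\mathcal G(0)\ge c\|\rho(t)\|_{H^2}^2-C\ell^{3/2}.
\]
Therefore the energy identity yields
\begin{equation}\label{neck}
\int_0^t\cD\,dt'+\|\rho(t)\|_{H^2}^2\le C\ell\,.
\end{equation}
By continuity, for small $\ell$ this holds for all $t\le\ell^6$ with $t<\Tm$. In particular, the profile is $C^1$-close to the graph of $h_*$. If $\Tm\le\ell^6$, all the assertions follow from the fact that $\dd(\Gamma(t))\to0$.

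\textbf{Step 3: Blow-up.} Suppose, by contradiction, that $\Tm>\ell^6$ along a sequence $\ell\to0$. For $0\le t\le1$ and $|x|<1/\ell$ define
\[
\tilde h_\ell(t,x):=\ell^{-2}h(\ell^6t,\ell x)\,,\quad\tilde\zeta_\ell(t,x):=\ell^2\zeta(\ell^6t,\ell x)\,,\quad\tilde\jmath_\ell(t,x):=\ell^3(\partial_s\zeta)(\ell^6t,\ell x)\,.
\]
Then $\partial_t\tilde h_\ell=\tilde\jmath_\ell'$ and $J\tilde\jmath_\ell=\tilde\zeta_\ell'$, where $J$ is evaluated at $(\ell^6t,\ell x)$. Also, $\tilde h_\ell(0,\cdot)\to f$. By \eqref{neck}, $\tilde h_\ell''$ is bounded in $L^\infty(L^2)$, $\tilde\jmath_\ell$ is bounded in $L^2(L^2)$, and $J\to1$ uniformly. By \eqref{graphzeta} and Lemma \ref{graphs}, for every $\psi\in C_c^\infty(\R)$,
\[
\int\tilde\zeta_\ell\psi\,dx=\nu\int\frac{\tilde h_\ell''\psi''}{J^5}\,dx+O(\ell)\,.
\]
Thus a subsequence of $\tilde h_\ell$ converges in the sense of distributions to a nonnegative function $\tilde h=f+Q'$, where $Q\in H^1(0,1;L^2(\R))$, $Q(0)=0$, and $\partial_tQ=\nu\,\partial_x^5\tilde h$. Taking the Fourier transform, we see that $\tilde h$ is the smooth solution of $\partial_t\tilde h=\nu\,\partial_x^6\tilde h$ with initial value $f$. But then $\tilde h(t,0)=-720\,\nu t+O(t^2)$, which is negative for small $t>0$. This is a contradiction.
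\end{proof}

We conclude by collecting the results of the paper in a single statement.

\begin{theorem}\label{main}
Let $\nu\ge0$. Let $\Gamma_0$ be an island of area $A_0$, with arbitrary contact angles in $(0,\pi)$. Assume that its curvature belongs to $L^2$ if $\nu>0$, and to $L^p$ for some $p>1$ if $\nu=0$.
\begin{itemize}
\item[(i)] Problem \eqref{flow}--\eqref{young} has a unique maximal solution $\Gamma(t)$, $0\le t<\Tm$, with $\Gamma(0)=\Gamma_0$, in the sense of Definition \ref{solution}. It satisfies the energy identity \eqref{identity}, and it is continuous in $H^2$ if $\nu>0$.
\item[(ii)] On compact subintervals of $[0,\Tm)$ the solution depends continuously on $\Gamma_0$, and for $\nu=0$ it is the limit of the regularized solutions, in the sense of Theorem \ref{limit}.
\item[(iii)] Either $\Tm=\infty$ and $\Gamma(t)$ converges in $C^1$ to an equilibrium, or, as $t\to\Tm\in(0,\infty]$,
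\[
\dd(\Gamma(t))\to0\quad\text{if }\nu>0\,,\qquad\frac1{\dd(\Gamma(t))}+\|\kappa(t)\|_p\to\infty\ \text{ for every }p>1\quad\text{if }\nu=0\,.
\]
\item[(iv)] The first alternative holds if $|\gamma_0|<\gamma$, $\nu$ and $e_0$ are small, and $\Gamma_0$ is close to the circular cap, in the sense of Theorem \ref{cap}.
\item[(v)] If $\nu>0$, the solution extends the one constructed in \cite{DFL}, whenever the latter is defined. For every choice of the parameters with $\nu>0$, there are smooth graphs $\Gamma_0$ for which $\Tm<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Item (i) is contained in Corollaries \ref{maxnu} and \ref{maxzero}. Items (ii), (iii), and (iv) are Theorems \ref{limit}, \ref{asymptotic}, and \ref{cap}, respectively. Item (v) follows from Theorems \ref{MM} and \ref{pinch}.
\end{proof}

\end{document}
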